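# Entropy and mixing for actions of countable groups

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $T$ be a measure-preserving action of a countable group $\Gamma$. We call $T$ *cpe* if each of its nontrivial factors has positive Rokhlin entropy, computed over an independent Bernoulli shift. Finite sets $S_i\subseteq\Gamma$ *spread* if no $\gamma\ne e$ lies in infinitely many of the sets $S_iS_i^{-1}$. Rudolph and Weiss showed that a cpe action of an amenable group is asymptotically independent along sets that spread. We extend their theorem to all countable groups in the following form.

**Theorem 0.1.** *Let $T$ be a cpe action of a countable group $\Gamma$, let $\Lambda$ be an amenable subgroup and let $k\in\mathbb N$. If the sets $S_i$ spread and each meets at most $k$ cosets $\Lambda\gamma$, then for every finite partition $P$*
$$\frac1{\#S_i}H\Big(\bigvee_{\gamma\in S_i}T_{\gamma^{-1}}(P)\Big)\longrightarrow H(P).$$
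*In particular, every cpe action of a countable group is mixing of all orders.*

The restriction on the sets cannot be removed.

**Theorem 0.2.** *Every countable nonabelian free group has a free action, of completely positive outer Rokhlin entropy, for which this convergence fails along a sequence of sets that spread. The cardinalities of the sets may grow arbitrarily slowly compared with their gaps.*

## 1. Introduction

Our aim is to find out how much of the theorem of Rudolph and Weiss [11] depends on amenability. Their theorem is the case $\Lambda=\Gamma$ of Theorem 0.1, and its conclusion is usually called *uniform mixing*. The case of trivial $\Lambda$ is mixing of all orders.

For amenable groups there is a second proof in the book of Kerr and Li [8], and Avni [4] has treated a class of locally compact groups. Less has been known without amenability. Alpeev [1] obtained weak mixing from completely positive Rokhlin entropy. Hayes [7] obtained mixing for sofic entropy, and Seward [13] obtained it for Rokhlin entropy and arbitrary countable groups. These results concern two sets at a time. We know of no earlier result on mixing of higher order in this generality, and Liu [10] has recently remarked on the lack of a sofic analogue of the Rudolph–Weiss estimate. Bowen [6, §11.4] showed that on free groups uniform mixing does not imply completely positive sofic entropy. Theorem 0.2 shows that for Rokhlin entropy the implication proved in [11] fails as well.

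The proof of Theorem 0.1 takes from [11] the device of adding a Bernoulli coordinate, but uses no orbit equivalence. It combines Kieffer's formula for random orders [9], [2] with sparse random observations of the process, in the spirit of Seward [12]. Comparing two orders in this way is similar to the area theorem of coding theory.

The action in Theorem 0.2 is built from linear codes placed on a tree. Its closest relative is the parity check subshift of Austin, Bowen and Shriver [3], which they show to be cpe by counting microstates. Our action has infinitely many constraints per site, and we bound its entropy in a different way. Bowen's functional $F$ of [5] does not increase when a partition is split. We show that a partition cannot acquire much information about the process without passing through a stage at which $F$ is bounded away from zero. This is analogous to the free energy barriers of statistical physics.

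Section 2 states the results and proves Theorem 0.1, apart from one estimate (Theorem 2.5) which occupies Section 3. Section 4 constructs the free group action, and Section 5 proves that it has completely positive entropy. Section 6 lists what remains open.

## 2. Statements of results and proof of main theorem

Let $\Gamma$ be countably infinite and let $T$ act on a standard probability space $(X,\mathcal F,\mu)$. Logarithms are to base 2, $H$ is Shannon entropy and $I$ is mutual information. For a partition or $\sigma$-algebra $\alpha$ put
$$\alpha^\gamma=T_{\gamma^{-1}}(\alpha),\qquad \alpha^A=\bigvee_{\gamma\in A}\alpha^\gamma .$$
Then $(\alpha^\gamma)^{\gamma'}=\alpha^{\gamma\gamma'}$. A *factor* is an invariant sub-$\sigma$-algebra. Let $(\Omega,\mathcal B)$ be the Bernoulli shift $[0,1]^\Gamma$, with $(T_\gamma\omega)(g)=\omega(g\gamma)$. We give $X\times\Omega$ the product action, and we split $\omega$ into independent copies when convenient. Below, $Q$ ranges over countable partitions of $X\times\Omega$.

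*Definition* 2.1. The entropy of a factor $\mathcal A$ is
$$h(\mathcal A)=\inf\{H(Q|\mathcal B):Q^\Gamma\vee\mathcal B=\mathcal A\vee\mathcal B\}.$$
The action is *cpe* if $h(\mathcal A)>0$ for every nontrivial factor. It is *strongly cpe* if for every $U\in\mathcal F$ with $0<\mu(U)<1$,
$$\inf\{H(Q|\mathcal B):U\in Q^\Gamma\vee\mathcal B\}>0.$$

A strongly cpe action is cpe. If $\Gamma$ is amenable and $P$ is $\mathcal A$-measurable, the classical entropy satisfies $h(T,P)=h(T,P|\mathcal B)\le h(\mathcal A)$. So the hypothesis of [11] implies ours. Seward has shown that for a free action, adding and conditioning on a Bernoulli coordinate does not change the Rokhlin entropy, and only adjoins $\mathcal B$ to the outer Pinsker algebra [12, Corollary 1.3 and Theorem 1.9]. Hence each of the two hypotheses under which he proves mixing in [13] implies cpe. For free ergodic actions, strongly cpe is his completely positive outer entropy.

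A set $S$ is *$K$-spread* if $ss'^{-1}\notin K$ for distinct $s,s'\in S$. For finite $P$ and $S$ and a factor $\mathcal A$ put
$$D(P,S|\mathcal A)=\#S\cdot H(P|\mathcal A)-H(P^S|\mathcal A)\ \ge 0 .$$

*Definition* 2.2. The action is *$\Lambda$-mixing over $\mathcal A$* if for all $P$, $k$ and $\varepsilon>0$ there is a finite $K\subseteq\Gamma$ such that $D(P,S|\mathcal A)\le\varepsilon\#S$ for every finite $K$-spread set $S$ meeting at most $k$ right cosets of $\Lambda$.

Our main result applies to every action, and gives Theorem 0.1 when $T$ is cpe.

**Theorem 2.3.** *Let $\Lambda$ be an amenable subgroup of $\Gamma$. Every action of $\Gamma$ is $\Lambda$-mixing over some factor $\mathcal A$ with $h(\mathcal A)=0$.*

Here is the precise form of Theorem 0.2.

**Theorem 2.4.** *Let $\Gamma$ be a countable free group and $a,b$ distinct elements of a basis. Put $m_j=2^{20+j}$, and let $n_1<n_2<\cdots$ be any positive integers. The sets*
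$$S_j=\{b^{n_j}a^k:0\le k<m_j^2\}$$
*spread. There is a free, strongly cpe action of $\Gamma$ with a two-set partition $P$ such that*
$$H(P)=1,\qquad \limsup_j\frac{H(P^{S_j})}{\#S_j}<1-2^{-22}.$$

Notice that $S_j$ lies in one left coset of $\langle a\rangle$ and in one right coset of $\langle b^{n_j}ab^{-n_j}\rangle$. Its size does not depend on $n_j$. So in Theorem 0.1 one cannot use left cosets, nor let $\Lambda$ vary with $i$. Nor can one let $k$ tend to infinity with the gaps at any prescribed rate.

We turn to Theorem 2.3. Two properties of $D$ will be used.

- **(D1)** If $s\notin S$, then $D(P,S\cup\{s\}|\mathcal A)=D(P,S|\mathcal A)+I(P;P^{Ss^{-1}}|\mathcal A)$.
- **(D2)** If $\sigma:S\to S'$ is a bijection and $P'^{\sigma(s)}$ refines $P^s$ for each $s$, then $D(P,S|\mathcal A)\le D(P',S'|\mathcal A)$.

The first is the chain rule. For the second, $D$ is the relative entropy of a conditional joint law with respect to the product of its marginals, and this cannot increase under coordinatewise maps.

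Let $\Pi$ consist of those $U\in\mathcal F$ such that for each $\varepsilon>0$ there is a $Q$ with $H(Q)<\varepsilon$ and $U\in Q^\Gamma\vee\mathcal B$. A join of partitions with summable entropies is countable mod 0, and its entropy is at most the sum. So $\Pi$ is a factor, and for each $\varepsilon$ one $Q$ serves for all of $\Pi$. In particular, $\Pi=\mathcal F$ implies $h(\mathcal F)=0$.

To prove $U\in\Pi$ it is enough to find, for each $\varepsilon$, a $Q$ with $H(Q)<\varepsilon$ such that $U$ is within $\varepsilon$ of a set in $\Pi\vee Q^\Gamma\vee\mathcal B$. Indeed, the symmetric difference of the two sets can be adjoined to $Q$.

A *$t$-random subset* of a set contains each of its points independently with probability $t$.

**Theorem 2.5.** *Given $P$, $k$, $0<t<1$ and $\varepsilon>0$, there are finite sets $K\subseteq\Lambda$ and $M\subseteq\Gamma$, with $e\in M$, having the following property. Let $S\subseteq\Lambda\setminus\{e\}$ be finite with $S\cup\{e\}$ $K$-spread, and let $R$ be a $t$-random subset of $S$. Let $O$ be a union of at most $k$ right cosets of $\Lambda$, disjoint from $M$. Then*
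$$\mathbb E\, I(P;P^{R\cup O}|\Pi)<\varepsilon .$$

This is proved in Section 3.

**Corollary 2.6.** *Every action is $\Lambda$-mixing over $\Pi$.*

*Proof.* We induct on $k$, for all $P$ at once. The case $k=0$ is empty. Choose $t$ with $(1-t)\log\#P<\varepsilon$ and take $K,M$ from Theorem 2.5. Put $P'=P^{M^{-1}}$, and let $K'\ni e$ be given by the induction hypothesis for $P'$, $k-1$ and $\varepsilon$.

Let $S$ be $(K\cup M^{-1}K'M)$-spread and meet at most $k$ cosets. Let $S_1$ be its part in one of these cosets and $O$ the union of the others. Call $s\in S$ *near* if $m_ss\in O$ for some $m_s\in M$, and *far* otherwise. All far points are in $S_1$.

Let $N$ be the set of near points. The points $m_ss$, $s\in N$, are distinct, form a $K'$-spread set, and lie in at most $k-1$ cosets. Also $P'^{m_ss}$ refines $P^s$. By (D2), $D(P,N|\Pi)\le\varepsilon\#S$.

Let $R$ be a $t$-random subset of $S_1$. Start from $(S\setminus S_1)\cup(R\cap N)$, which is a subset of $N$. Add the far points of $R$, and then the points of $S_1\setminus R$. By (D1),
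$$D(P,S|\Pi)\le D(P,N|\Pi)+\sum_{s\in R\text{ far}}I\big(P;P^{((R\setminus\{s\})\cup O)s^{-1}}\big|\Pi\big)+\#(S_1\setminus R)\log\#P .$$
For far $s$, Theorem 2.5 applies to $(S_1\setminus\{s\})s^{-1}$ and $Os^{-1}$. Taking expectations gives $D(P,S|\Pi)\le3\varepsilon\#S$. □

*Proof of Theorem* 2.3. Let $\mathfrak M$ be the family of factors over which $T$ is $\Lambda$-mixing. It contains $\mathcal F$. If $\mathcal A_n\downarrow\mathcal A$, then
$$D(P,S|\mathcal A)\le D(P,S|\mathcal A_n)+\#S\,\big(H(P|\mathcal A)-H(P|\mathcal A_n)\big),$$
and the last bracket tends to zero. So $\mathfrak M$ is closed under decreasing intersections of sequences and, by separability, of chains. By Zorn's lemma it has a minimal element $\mathcal A$.

Apply Corollary 2.6 to the action on $\mathcal A$, and let $\Pi'\subseteq\mathcal A$ be the resulting factor. Given $P$ and $\varepsilon$, choose a finite $\mathcal A$-measurable $P_1$ with $H(P|P_1\vee\Pi')\le H(P|\mathcal A)+\varepsilon$. By (D2) and the chain rule,
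$$D(P,S|\Pi')\le D(P\vee P_1,S|\Pi')\le D(P_1,S|\Pi')+D(P,S|\mathcal A)+\varepsilon\#S .$$
Thus $\Pi'\in\mathfrak M$. Minimality gives $\Pi'=\mathcal A$, and so $h(\mathcal A)=0$. □

When $\Lambda$ is trivial and $\#S_i=k$, Theorem 0.1 says that $D(P,S_i)\to0$. By Pinsker's inequality the joint law of the $k$ translates of $P$ tends to the product law. This is mixing of all orders.

## 3. Amenable subgroups and spread sets

Fix $P$, and for $A\subseteq\Gamma$ write $i(A)=I(P;P^A|\Pi)$. This function is increasing, is bounded by $\log\#P$, and is continuous along increasing unions.

Give every point of $\Gamma$ and every right coset of $\Lambda$ an independent uniform label in $(0,1)$. Let $B_\delta$ be the union of the points and cosets whose labels are less than $\delta$.

**Lemma 3.1.** *$\mathbb E\,i(B_\delta)\to0$ as $\delta\to0$.*

*Proof.* Let $U_0$ be an atom of $P$. As $\delta\downarrow0$, the reverse martingale $E(\mathbf 1_{U_0}|\Pi\vee P^{B_\delta})$ converges in $L^2(\mu)$. Changing finitely many labels does not change $B_\delta$ for small $\delta$. By the zero-one law the limit is almost surely one fixed function $f$. It suffices to show that $f$ is $\Pi$-measurable. For then $f=E(\mathbf 1_{U_0}|\Pi)$, so $i(B_\delta)\to0$ almost surely.

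Let $U$ be a level set of $f$ and fix $\delta$. Almost surely $U\in\Pi\vee P^{B_\delta}$. So there is a finite $L\subseteq\Gamma$ for which the expected distance from $U$ to $\Pi\vee P^{B_\delta\cap L}$ is less than $\delta$.

We imitate $B_\delta$ on $\Omega$. Choose finite sets $F_n\subseteq\Lambda$ with $\#(F_n\lambda\triangle F_n)/\#F_n\to0$ for each $\lambda\in\Lambda$. Define $\delta_n$ by $(1-\delta_n)^{\#F_n}=1-\delta$. Write $\omega=(\omega_1,\omega_2)$ and put
$$B'(\omega)=\{\gamma:\ \omega_1(\gamma)<\delta\ \text{ or }\ \min_{g\in F_n}\omega_2(g\gamma)<\delta_n\}.$$
The minima are independent for different cosets, and at two given points of one coset they agree with probability tending to one. So for large $n$ the laws of $B'\cap L$ and $B_\delta\cap L$ are within $\delta$ in total variation.

Let $Q$ equal $P$ on $\{e\in B'\}$ and have the complement of this event as one further atom. Its entropy tends to zero with $\delta$, and $Q^\gamma$ records $P^\gamma$ whenever $\gamma\in B'$. Hence $U$ is within $2\delta$ of a set in $\Pi\vee Q^\Gamma\vee\mathcal B$. It follows that $U\in\Pi$. □

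Let $C$ be the union of the cosets other than $\Lambda$ whose labels are less than $\delta$. Its law is invariant under right multiplication by $\Lambda$. The next lemma is Kieffer's formula in the form we need.

**Lemma 3.2.** *Let $\prec$ be a random total order on $\Lambda$, independent of $C$, whose law is invariant under right multiplication. Let $W=\{\lambda:\lambda\prec e\}$. Then $\mathbb E\,i(C\cup W)$ is the same for all such orders.*

*Proof.* For finite $F\subseteq\Lambda$, the chain rule in the order $\prec$ gives
$$H(P|\Pi)-\frac1{\#F}\,\mathbb E\,H(P^F|\Pi\vee P^C)=\frac1{\#F}\sum_{\lambda\in F}\mathbb E\,i\big(C\cup(W\cap F\lambda^{-1})\big).$$
Along a Følner sequence, $F\lambda^{-1}$ contains any given finite subset of $\Lambda$ for most $\lambda\in F$. So the right side tends to $\mathbb E\,i(C\cup W)$. The left side does not involve the order. □

*Proof of Theorem* 2.5. Choose $\delta$ with $\mathbb E\,i(B_\delta)<\varepsilon$. Choose a function $\psi$ of finitely many labels with $\mathbb E|i(B_\delta)-\psi|<\varepsilon\delta^k$. Let $M$ contain $e$ and a point of each coset whose label $\psi$ uses.

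For $O$ as in the statement, condition on the event that all cosets in $O$ have labels below $\delta$. This event has probability at least $\delta^k$ and is independent of $\psi$. Under it, $B_\delta$ has the law of $B_\delta\cup O$. Hence
$$\mathbb E\,i(B_\delta\cup O)<3\varepsilon. \tag{1}$$

Put $\varepsilon'=\varepsilon\delta^{k+1}(1-t)$. We compare two orders on $\Lambda$. The first is by the labels of the points. Let $\eta$ be the label of $e$, and $Z$ the set of points of $\Lambda$ with smaller labels. Choose a finite $L\subseteq\Lambda$ with
$$\mathbb E\,i(C\cup(Z\cap L))>\mathbb E\,i(C\cup Z)-\varepsilon'.$$

For the second order take a finite $F\subseteq\Lambda$ and a new independent uniform field on $\Lambda$. Put $\lambda$ and $\lambda'$ in the same *tile* if the minima of this field over $F\lambda$ and $F\lambda'$ occur at the same point. The points $\lambda$ and $e$ share a tile with probability $\#(F\lambda\cap F)/\#(F\lambda\cup F)$. So we can choose $F$ such that $L$ lies in the tile of $e$ with probability greater than $1-\varepsilon'$. Give the tiles independent uniform labels. Order $\Lambda$ first by tile labels and then by point labels.

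Set $K=F^{-1}F$. If $S\cup\{e\}$ is $K$-spread, its points are in different tiles. So the set $R'$ of points of $S$ preceding $e$ is a $\tau$-random subset of $S$, where $\tau$ is the label of the tile of $e$. The three objects $C$, $(\eta,Z)$ and $(\tau,R')$ are independent. Except with probability $\varepsilon'$, the past of $e$ contains $R'\cup(Z\cap L)$. Lemma 3.2 therefore gives
$$\mathbb E\big[i(C\cup(Z\cap L)\cup R')-i(C\cup(Z\cap L))\big]\le\varepsilon'(1+\log\#P).$$

The integrand is nonnegative. Condition on the event that $\eta<\delta$, $\tau>t$ and $O\subseteq C$, which has probability at least $\delta^{k+1}(1-t)$. Under this conditioning $C\cup R'$ stochastically contains $O\cup R$, while $C\cup(Z\cap L)$ is stochastically contained in $B_\delta\cup O$. With (1) we obtain
$$\mathbb E\,i(R\cup O)<3\varepsilon+\varepsilon(1+\log\#P).$$
As $\varepsilon$ was arbitrary, this proves the theorem. □

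## 4. Codes on free groups

We construct the action of Theorem 2.4. From now on $\varepsilon=2^{-20}$. The elements $t_j=b^{n_j}ab^{-n_j}$ are part of the free basis $\{b^nab^{-n}:n\in\mathbb Z\}$ of a subgroup of $\Gamma$.

Choose a linear code $C_j\subseteq\mathbb F_2^{m_j}$ of codimension $\varepsilon m_j$ such that every nonzero word of $C_j^\perp$ has weight at least $m_j/4$. Such a code exists by the Gilbert–Varshamov argument. Under a random linear map $\mathbb F_2^{\varepsilon m}\to\mathbb F_2^m$, a given nonzero vector has image of weight less than $m/4$ with probability at most $2^{-m/8}$, and there are fewer than $2^{\varepsilon m}$ such vectors. In a uniform word of $C_j$, any two coordinates are independent fair bits.

Let $y_j(\gamma)$, for $j\ge1$ and $\gamma\in\Gamma$, be independent bits, equal to 1 with probability $1/m_j$. Let $\mathcal Y$ be the $\sigma$-algebra they generate. A *$j$-block* is a sequence of sites
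$$(\gamma,\ t_j\gamma,\ \dots,\ t_j^{m_j-1}\gamma)$$
on which $y_j$ reads $(1,0,\dots,0)$. Distinct $j$-blocks are disjoint. Since the $t_j$ are free, the incidence graph of sites and blocks is a forest.

Given $y$, choose $x\in\mathbb F_2^\Gamma$ by Haar measure on the group of configurations whose restriction to every $j$-block is in $C_j$, for every $j$. Equivalently, put a fair bit at any root site of each tree and work outward, choosing each codeword uniformly subject to its one known coordinate.

Let $X$ be the space of pairs $(x,y)$, with $\Gamma$ acting by the right shift. The action is free because its factor $\mathcal Y$ is a Bernoulli shift. Let $P$ be the partition given by $x(e)$, so that $H(P)=1$.

**Lemma 4.1.** *The sets $S_j$ spread, and $\limsup H(P^{S_j})/\#S_j\le1-\varepsilon/3$.*

*Proof.* The nontrivial elements of $S_jS_j^{-1}$ are powers of $t_j$ and have length greater than $2n_j$. The restriction of $y_j$ to $S_j$ has entropy $o(\#S_j)$, and it determines the $j$-blocks contained in $S_j$. Since $(1-1/m_j)^{m_j-1}>1/3$, their expected number is at least $(m_j^2-m_j)/(3m_j)$. Each of them lowers the conditional entropy bound $\#S_j$ by $\varepsilon m_j$. □

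For finite $A\subseteq\Gamma$, let $\hat A=\hat A(y)$ be the union of $A$ and all blocks lying on a path of the forest between two points of $A$.

**Lemma 4.2.**

1. *$\hat A$ lies in a finite set $A^*$ that does not depend on $y$. Finitely many coordinates of $y$ determine $\hat A$ and the blocks it contains.*
2. *A block not contained in $\hat A$ meets it in at most one site.*
3. *Given $y$, the word $x|_{\hat A}$ is uniform subject to the constraints of the blocks $\beta\subseteq\hat A$. Its entropy is $\#\hat A-\varepsilon\sum_{\beta\subseteq\hat A}\#\beta$.*
4. *If $\hat A_1$ and $\hat A_2$ are disjoint, the restrictions of $x$ to them are independent given $y$.*

*Proof.* A path from $g$ to $g'$ spells the reduced word for $g'g^{-1}$ in the $t_j$, so only finitely many sequences of sites can occur as its blocks. Any other block meeting $\hat A$ twice would close a cycle. This proves 1 and 2. Statement 3 follows by sampling outward from a point of $A$ in each tree. For 4, suppose a tree meets both sets. The path joining them passes through a block contained in neither, and the bits at the sites where it enters and leaves that block are independent. □

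The *truncation at level $J$* is the action obtained by discarding $y_j$ and the $j$-blocks for all $j>J$. By Lemma 4.2, any finite set of coordinates has its original law in all truncations of high enough level.

We need one spectral estimate. Put
$$\mathsf A_jf=\frac1{2m_j}\sum_{-m_j\le k<m_j}f\circ T_{t_j^k}.$$

**Lemma 4.3.** *In any truncation, $\sum_j\|\mathsf A_jf\|_2^2\le3\|f\|_2^2$ for every $f\in L^2(X\times\Omega)$ of mean zero.*

*Proof.* We may assume that $f$ depends on finitely many coordinates. By Lemma 4.2 so does $f_0=E(f|\mathcal Y\vee\mathcal B)$, and for all but finitely many $\gamma$
$$\langle f\circ T_\gamma,f\rangle=\langle f_0\circ T_\gamma,f_0\rangle=0.$$
A finitely supported positive definite function is a diagonal coefficient of the regular representation: apply the square root of the associated convolution operator to $\delta_e$. So it suffices to prove the inequality for the left regular representation of the free group on the $t_j$.

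Write $f=f_j+f_j'$, where $f_j$ is the restriction of $f$ to the reduced words beginning with $t_j^{\pm1}$. The translates of $f_j'$ by powers of $t_j$ have disjoint supports. Therefore
$$\|\mathsf A_jf\|^2\le2\|f_j\|^2+\|f\|^2/m_j .$$
The $f_j$ have disjoint supports, and summing over $j$ gives the result. □

## 5. Conditional entropy and proof of Theorem 2.4

Until the final proof we assume that $\Gamma$ has a finite basis, and we work in the truncation at some level $J$. No constant will depend on the rank or on $J$.

Put $\mathcal E=\mathcal Y\vee\mathcal B$. Unless we say otherwise, all entropies are conditioned on $\mathcal E$, and refinement of partitions is understood modulo $\mathcal E$. Partitions are finite. A partition is *local* if it is refined by $P^A$ for some finite $A$. We write $h_t(\alpha)$ for the entropy of $\alpha$ under the transformation $T_t$, and $h_t(\alpha|\mathcal K)$ for this entropy conditioned on $\mathcal K^{\langle t\rangle}$.

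For a basis element $s$, let $\Gamma_s^+$ be the set of reduced words ending in $s$, and let $\Gamma_s^-$ be its complement. Define
$$F(\alpha)=h_a(\alpha)-\sum_{s\ne a}I(\alpha;\alpha^s),\qquad G(\alpha)=h_a(\alpha)-\sum_{s\ne a}I\big(\alpha^{\Gamma_s^-};\alpha^{\Gamma_s^+}\big),$$
where $s$ runs over the basis. Clearly $G\le F$. The functional $F$ is a variant of Bowen's, and part 2 of the next lemma is his monotonicity under splitting [5].

**Lemma 5.1.** *Let $s$ be a basis element or the inverse of one.*

1. *$F(\alpha\vee\beta)\le F(\alpha)+H(\beta|\alpha)$.*
2. *If $\beta\le\alpha$, then $F(\alpha\vee\beta^s)\le F(\alpha)$.*
3. *$G(\alpha\vee\alpha^s)\ge G(\alpha)$.*
4. *If $V\le\alpha\le V^A$ for some finite $A$, then $F(\alpha)\ge G(V)$.*

*The same statements hold with $\mathcal B$ in place of $\mathcal E$.*

*Proof.* Refining a partition can only increase the mutual informations, which gives 1. If $s=a^{\pm1}$, then $h_a$ is unchanged in 2 and every term of $G$ is unchanged in 3. So let $s\ne a^{\pm1}$.

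In 2, the term $h_a$ increases by at most $H(\beta^s|\alpha)$. The mutual information belonging to $s^{\pm1}$ increases by at least this amount, since
$$I(\alpha\vee\beta^s;\alpha^s)=I(\alpha;\alpha^s)+H(\beta^s|\alpha).$$

For 3, let $s$ be a basis element. On passing to $\alpha\vee\alpha^s$, the only half-tree algebra that changes is $\alpha^{\Gamma_s^-}$, which acquires $\alpha^s$. So the sum in $G$ increases by $H(\alpha^s|\alpha^{\Gamma_s^-})$. The term $h_a$ increases by
$$H\big(\alpha^s\,\big|\,\alpha^{\langle a\rangle}\vee\alpha^{\{sa^k:k<0\}}\big),$$
which is at least as large. On passing to $\alpha\vee\alpha^{s^{-1}}$, the sum increases by $H(\alpha|\alpha^{\Gamma_s^+})$. After translation by $s$, the increase in $h_a$ is
$$H\big(\alpha\,\big|\,\alpha^{\langle a\rangle s}\vee\alpha^{\{s^{-1}a^ks:k<0\}}\big),$$
which again is at least as large.

For 4, iterate 3 to obtain a finite $B\supseteq A\cup\{e\}$, connected under right multiplication by generators, with $G(V^B)\ge G(V)$. We can pass from $\alpha$ to $\alpha\vee V^B=V^B$ by steps of the kind in 2. Hence $F(\alpha)\ge F(V^B)\ge G(V)$. □

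We measure what $\alpha$ knows about $x$ by
$$\mathcal K=\alpha^{\langle b\rangle}\vee P^{\{b^k:k<0\}}\vee\mathcal E,\qquad u=u(\alpha)=1-H(P|\mathcal K)=1-h_b(P|\alpha).$$
The trivial partition has $u=0$, and $u(\alpha\vee\beta)\le u(\alpha)+H(\beta)$.

**Lemma 5.2.** *For local $\alpha$,*
$$F(\alpha)\ge u-\sum_{j\le J}\Delta_j,\qquad\text{where }\ \Delta_j=u-h_{t_j}(P)+h_{t_j}(P|\mathcal K).$$

*Proof.* Take $L>n_J$. Put $E=P^{\{b^n:-L\le n<L\}}$ and $V=E\vee E^b$. Call $b^n\langle a\rangle$ the $n$th *column*. Different columns meet different trees, so they carry independent processes. A column with $n\notin\{n_1,\dots,n_J\}$ carries independent fair bits. In particular $H(E)=2L$.

We first show that
$$G(V)\ge h_a(V)-2L. \tag{2}$$
The algebras $V^{\Gamma_b^-}$ and $V^{\Gamma_b^+}$ record $x$ on the sets
$$\Gamma_b^-\cup\{b,\dots,b^L\}\qquad\text{and}\qquad\Gamma_b^+\cup\{b^{1-L},\dots,e\}.$$
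These sets have $2L$ sites in common. Every $j$-block lies in one of them, because it has the form $b^{n_j}W$ with $W$ inside a right coset of $\langle a\rangle$. So the group of admissible configurations vanishing on the common sites is a direct product over the two sides. The sides are thus independent given the common sites, and their mutual information is at most $2L$. For a basis element $s\ne a,b$, every block lies in $\Gamma_s^-$ or in $\Gamma_s^+$, and the corresponding term is zero. This proves (2).

Now put
$$\Phi(\beta)=h_a(\beta\vee\beta^b)-H(\beta)-\sum_{s\ne a,b}I(\beta;\beta^s).$$
We have $h_a(\beta\vee\beta^b)\le h_a(\beta)+H(\beta^b|\beta)$ and $I(\beta\vee\beta^b;\beta^b\vee\beta^{b^2})\ge H(\beta)$. Therefore
$$F(\beta\vee\beta^b)\le\Phi(\beta)\le F(\beta).$$
For local $\beta$, Lemma 5.1(4) gives $\Phi(\beta\vee E)\ge F(\beta\vee\beta^b\vee V)\ge G(V)$. Also
$$\Phi(\beta)\ge\Phi(\beta\vee E)-h_a(V|\beta\vee\beta^b)+H(E|\beta).$$
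Together with (2), these give
$$F(\beta)\ge h_a(V)-h_a(V|\beta)-I(E;\beta).$$

Apply this to $\beta=\alpha^{\{b^k:|k|\le2L\}}$, for which $F(\beta)\le F(\alpha)$. Put $\mathcal K_n=\beta\vee P^{\{b^k:-L\le k<n\}}$. Expanding column by column,
$$F(\alpha)\ge\sum_{n=-L}^{L}\big[h_a(P^{b^n})-h_a(P^{b^n}|\mathcal K_n)\big]-\sum_{n=-L}^{L-1}\big[1-H(P^{b^n}|\mathcal K_n)\big].$$
For a column of independent bits, the first bracket is at least the second. So we may discard all terms except those with $n=L$ or $n=n_j$, and replace the term with $n=L$ by $1-H(P^{b^L}|\mathcal K_L)$.

Translate the $n$th term by $b^{-n}$. For $n=n_j$ this turns $h_a$ into $h_{t_j}$. As $L\to\infty$, the algebras $\mathcal K_n^{b^{-n}}\vee\mathcal E$ increase to $\mathcal K$, both for $n=L$ and for $n=n_j$. Martingale convergence finishes the proof. □

We next bound the $\Delta_j$, allowing for a set of sites that $\alpha$ reveals outright. Let $R\subseteq\Gamma$ be an $\mathcal E$-measurable random set, with $R\circ T_\gamma=R\gamma^{-1}$. Suppose that $x(e)$ is $\mathcal K$-measurable on the event $\{e\in R\}$. Call a block *heavy* if more than one eighth of its sites are in $R$.

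**Lemma 5.3.** *If $\alpha$ is local and $u\le2^{-8}$, then*
$$F(\alpha)\ge\Pr(e\in R)-\varepsilon\sum_j\Pr(e\text{ lies in a heavy }j\text{-block}).$$
*Moreover $F(\alpha)\ge u/4$.*

*Proof.* Put
$$\theta=E\big((-1)^{x(e)}\big|\mathcal K\big),\qquad \varphi=\theta^2\mathbf 1_{\{e\notin R\}},\qquad v=\textstyle\int\varphi .$$
The entropy of a bit of bias $\theta$ lies between $1-\theta^2$ and $1-\theta^2/2$. Hence
$$u\ge\Pr(e\in R)+v/2, \tag{3}$$
and in particular $v\le2^{-7}$.

Fix $j$, and write $m=m_j$ and $\theta_g=\theta\circ T_g$. For a $j$-block $\beta$ put
$$Z_\beta=\sum_{d\in C_j^\perp}\ \prod_{g\in\operatorname{supp}d}|\theta_g| .$$
We claim that
$$\Delta_j\le\frac1m\int\mathbf 1_{\{e\text{ lies in a }j\text{-block }\beta\}}\log Z_\beta . \tag{4}$$

A conditional entropy is at most the expected value of $-\log q$, for any probability distribution $q$ that is measurable with respect to the conditioning. Consider a long interval of powers of $t_j$. At each of its sites $g$ not in a $j$-block contained in the interval, use the distribution $p_g(c)=(1+\theta_g(-1)^c)/2$. On each such block $\beta$, use $\prod_{g\in\beta}p_g$, restricted to $C_j$ and normalized. Expanding the product shows that the normalizing constant is
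$$2^{-\varepsilon m}\sum_{d\in C_j^\perp}\prod_{g\in\operatorname{supp}d}\theta_g\ \le\ 2^{-\varepsilon m}Z_\beta .$$
The expected value of $-\log p_g(x(g))$ is $1-u$. Divide by the length of the interval and let it grow. Since $h_{t_j}(P)=1-\varepsilon\Pr(e\text{ lies in a }j\text{-block})$, we obtain (4).

We always have $\log Z_\beta\le\varepsilon m$. We use this bound for heavy blocks, and for blocks on which $\sigma=\sum_{g\in\beta}\varphi\circ T_g$ exceeds $m/32$. If $e$ lies in a block of the second kind, then $\mathsf A_j\varphi>2^{-6}$, and so $\mathsf A_j(\varphi-v)>2^{-7}$. By Chebyshev's inequality and Lemma 4.3, the total contribution of these blocks to $\sum_j\Delta_j$ is at most
$$\varepsilon\cdot2^{14}\cdot3\|\varphi-v\|_2^2\le 3\cdot2^{-6}v<v/8.$$

On any remaining block, a nonzero $d\in C_j^\perp$ has $w\ge m/8$ sites of its support outside $R$, and $\sigma/w\le1/4$. The inequality of arithmetic and geometric means gives
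$$\prod_{g\in\operatorname{supp}d}|\theta_g|\le(\sigma/w)^{w/2}\le32\,(\sigma/m)\,2^{-m/8}.$$
Hence $\log Z_\beta\le64(\sigma/m)2^{-m/16}$. By invariance, the integral of $\sigma/m$ over the event that $e$ is in a $j$-block is at most $v$. So these blocks contribute at most $64v\sum_j2^{-m_j/16}\le v/8$.

Lemma 5.2 and (3) now give the first inequality, with an extra $v/4$ on the right. Taking $R$ empty we have $v\ge u$, which gives the second. □

Consider two ways of refining a local partition $\alpha$. A *splitting* replaces it by $\alpha\vee\beta^s$ as in Lemma 5.1(2), and costs nothing. An *addition* replaces it by $\alpha\vee\beta$, for any local $\beta$, and costs $H(\beta|\alpha)$. The next lemma is the barrier described in the introduction.

**Lemma 5.4.** *Suppose $\alpha$ is reached from the trivial partition by finitely many such steps, of total cost at most $c<2^{-11}$. Then $u(\alpha)<2^{-9}$ and $0\le F(\alpha)\le c$.*

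*Proof.* Divide $\Omega$ into $N$ sets of equal measure. For the partition $\beta$ used in a step, let $\beta_i$ equal $\beta$ on the $i$th set and be trivial elsewhere. Then $\beta_i\le\beta$ and $H(\beta_i)\le(\log\#\beta)/N$. Replace the step by $N$ steps using $\beta_1,\dots,\beta_N$. This changes neither the result nor the cost. For large $N$, no step increases $u$ by more than $2^{-10}$.

By Lemma 5.1, $F\le c<2^{-11}$ at every stage. By Lemma 5.3, no stage can then have $2^{-9}\le u\le2^{-8}$. Since $u$ starts at zero and cannot jump over this interval, it stays below $2^{-9}$. Lemma 5.3 also gives $F(\alpha)\ge0$. □

*Proof of Theorem* 2.4. In view of Lemma 4.1, it remains to show that the full action of $\Gamma$ is strongly cpe. In this proof we display the conditioning in $H$ and $I$.

Fix a finite $A\subseteq\Gamma$ and a finite family $y'$ of coordinates of $y$, all at sites of $A$. We shall prove that whenever $H(Q|\mathcal B)<\delta$ and $\delta$ is small,
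$$I(P^A;Q^\Gamma\vee\mathcal B\,|\,\mathcal Y)=O(\sqrt\delta),\qquad I(y';Q^\Gamma\vee\mathcal B)=O(\sqrt\delta), \tag{5}$$
with constants that do not depend on $Q$. This is enough. Suppose $U\in\mathcal F$ lies in $Q^\Gamma\vee\mathcal B$ for partitions with $H(Q|\mathcal B)$ arbitrarily small. The first estimate makes $U$ independent of $x$ given $y$, so $U\in\mathcal Y$. The second makes $U$ independent of $\mathcal Y$. Thus $U$ is trivial.

By martingale convergence and continuity of entropy, it suffices to prove (5) with $Q^B$ in place of $Q^\Gamma$. Here $B$ is a ball in a subgroup generated by finitely many basis elements, and $Q$ is finite and depends on finitely many coordinates of $(x,y)$. By Lemma 4.2 we may then pass to a subgroup of finite rank containing $a$, $b$ and all the sites involved, and to a truncation of high level. So the preceding lemmas apply.

Put $\kappa=\sqrt\delta$. Adjoin to $\Omega$ a further independent Bernoulli coordinate, and use it to *mark* each site with probability $\kappa$. Let $B'$ be a ball containing $A^*$.

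*The first estimate.* Let $\beta$ record $x|_{\hat A}$ if $e$ is marked, and nothing otherwise. The partition $\alpha=(Q^B\vee\beta)^{B'}$ is reached at cost at most
$$\delta+\kappa H(x|_{\hat A}\,|\,Q^B\vee\mathcal E)\le\delta+\kappa\#A^*.$$
For small $\delta$, Lemma 5.4 applies, and so Lemma 5.3 does too. We use it with
$$R=\bigcup_{\gamma\text{ marked}}\hat A(T_\gamma y)\,\gamma ,$$
noting that $\alpha\vee\mathcal E$ determines $x(e)$ when $e\in R$. Inclusion-exclusion gives
$$\Pr(e\in R)\ge\kappa\,\mathbb E\#\hat A-O(\kappa^2).$$

Let $N_j$ be the number of $j$-blocks contained in $\hat A$. The probability that $e$ lies in a $j$-block contained in one of the sets making up $R$ is at most $\kappa m_j\mathbb EN_j$. Any other $j$-block meets each of those sets in at most one site, by Lemma 4.2(2). For it to be heavy, more than $m_j/8$ out of at most $m_j\#A^*$ specified sites must be marked. This has probability at most $(24\kappa\#A^*)^{m_j/8}$, and the sum of these bounds over $j$ is $O(\kappa^2)$.

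Lemmas 5.3 and 4.2(3) now give
$$F(\alpha)\ge\kappa\,\mathbb E\Big[\#\hat A-\varepsilon\sum_jm_jN_j\Big]-O(\kappa^2)=\kappa H(x|_{\hat A}\,|\,\mathcal Y)-O(\kappa^2).$$
Comparing this with the cost of $\alpha$ yields $I(x|_{\hat A};Q^B\vee\mathcal B\,|\,\mathcal Y)\le\delta/\kappa+O(\kappa)$. Since $A\subseteq\hat A$, the first estimate follows.

*The second estimate.* Let $\xi$ be the partition given by $(y_j(e))_{j\le J}$. Its translates are independent, and $H(\xi)$ is bounded uniformly in $J$. Write $F_{\mathcal B}$ and $G_{\mathcal B}$ for the functionals conditioned on $\mathcal B$ alone. Then $G_{\mathcal B}(\xi)=H(\xi)$.

This time let $\beta$ record $\xi^A$ if $e$ is marked, and put $\alpha=(Q^B\vee\beta)^{B'}\vee\xi$. The partition $\beta^{B'}$ determines $\xi$ unless no point of $A^{-1}$ is marked. By Lemma 5.1,
$$F_{\mathcal B}(\alpha)\le\delta+\kappa H(\xi^A|Q^B\vee\mathcal B)+(1-\kappa)^{\#A}H(\xi). \tag{6}$$

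Modulo $\mathcal E$ the partition $\alpha$ is $Q^{BB'}$, so $F(\alpha)\ge0$ by Lemma 5.4. Let $B_n$ be the ball of radius $n$. By Lemma 5.1,
$$F_{\mathcal B}(\alpha)\ge F_{\mathcal B}(\alpha\vee\xi^{B_n}),\qquad F_{\mathcal B}(\xi^{B_n})\ge H(\xi).$$
The difference $F_{\mathcal B}(\alpha\vee\xi^{B_n})-F_{\mathcal B}(\xi^{B_n})$ has lower limit at least $F(\alpha)$. Indeed, its $h_a$ term is at least the $h_a$ term of $F(\alpha)$. Its term for a generator $s\ne a$ is the negative of
$$H(\alpha|\xi^{B_n}\vee\mathcal B)+H(\alpha^s|\xi^{B_ns}\vee\mathcal B)-H(\alpha\vee\alpha^s|\xi^{B_n\cup B_ns}\vee\mathcal B),$$
and this expression converges to $I(\alpha;\alpha^s|\mathcal E)$.

It follows that $F_{\mathcal B}(\alpha)\ge H(\xi)$. Substituting in (6) gives
$$\delta+\kappa H(\xi^A|Q^B\vee\mathcal B)\ge\kappa\,\#A\cdot H(\xi)-O(\kappa^2).$$
That is, $I(\xi^A;Q^B\vee\mathcal B)\le\delta/\kappa+O(\kappa)$. This proves (5) and the theorem. □

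## 6. Final comments

Theorems 2.3 and 2.4 settle the question of extending the Rudolph–Weiss theorem to all countable groups for Rokhlin entropy. Two related questions are not answered here.

The first concerns sofic entropy. Completely positive outer sofic entropy implies the same property for Rokhlin entropy (see [3]), so Theorem 0.1 applies to free actions that have it. However, Section 5 constructs no microstates. We do not know whether completely positive sofic entropy implies uniform mixing.

The second concerns the acting group. The functional $F$ uses the tree structure of a free group, and we do not know whether every nonamenable sofic group has a cpe action that is not uniformly mixing. If so, the Rudolph–Weiss theorem would characterize amenability among sofic groups.
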